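\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Perfect Sequences of Even Period\\ That Meet the Sarwate Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The periodic cross-correlation of two unimodular perfect sequences of period $L$ has magnitude at least $\sqrt L$ at some shift. Pairs that meet this bound exist for every odd $L>1$. None has been known for any even $L$, and none exists for $L=2,4,6$. We show that optimal pairs of even period exist. The construction is explicit and covers a set of even periods of positive density, starting at $L=280^2$. We also obtain optimal pairs of period $n^2$ for every sufficiently large multiple $n$ of $140$. The parity argument that rules out the classical constructions is therefore not an obstruction to existence.
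\end{abstract}

\section{Introduction}
Sequences of constant amplitude whose autocorrelation vanishes at all nonzero shifts serve as probing signals in radar, synchronization, and channel estimation. When several transmitters probe at the same time, their sequences should also have small cross-correlation. Sarwate \cite{sarwate} showed that, for two such sequences of period $L$, the largest cross-correlation magnitude is at least $\sqrt L$.

One would like to know for which periods this bound is attained. For odd $L>1$ the answer is immediate, as the chirps
\begin{equation}
e^{2\pi i t^2/L}\quad\text{and}\quad e^{4\pi i t^2/L}
\label{eq:chirps}
\end{equation}
attain it. Larger families of odd period have been built from chirps \cite{chu,popovic} and from circular Florentine arrays \cite{song,helleseth}. For even $L$, all of these constructions produce a single sequence. In the chirp case, the reason is that two odd chirp rates have an even difference. In the Florentine case, it is that a cyclic group of even order has no two permutations whose difference is a permutation \cite{hallpaige}. Zhang and Vinterbo \cite{vinterbo} point out that no optimal pair of even period has been reported, and they construct families with cross-correlation $2\sqrt L$ instead.

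Let $A(L)$ be the largest number of unimodular perfect sequences of period $L$ that pairwise meet the bound. According to \cite{wu}, the problem of determining $A(L)$ was posed by Wang, Chen, and Gong in 2022. Wu, Wang, and Zha \cite{wu} recently proved that $A(L)\le L-1$ and that
\[
A(2)=A(4)=A(6)=1.
\]
These results are all consistent with $A(L)=1$ for every even $L$.

\paragraph*{Contributions}
We prove that $A(L)\ge2$ for infinitely many even $L$. For $L=280^2$, and for a set of its multiples of positive density, the two sequences are specified by three small tables, and the proof can be checked by hand. We then show that the same holds for $L=n^2$ whenever $n$ is a sufficiently large multiple of $140$. As a consequence, there are even dimensions in which the standard basis, the Fourier basis, and two circulant bases are mutually unbiased.

\paragraph*{Relation to previous work}
We start from the construction of Frank and Zadoff \cite{frank}, as generalized by Mow \cite{mow}, and from its description by permutation matrices in the Zak domain \cite{brodzik}. We use three known short sequences with flat spectrum. These are the perfect binary sequence of length $4$, the perfect ternary sequence of length $7$ \cite{hoholdt}, and the first row of a complex conference matrix of order $5$ \cite{ettaoui}. The new ingredient is an arrangement of $13$ blocks, built from these sequences, that reverses the parity in the argument of Hall and Paige \cite{hallpaige}. Replacing permutations by more general unitary structure has overcome a parity obstruction before, in the quantum solution of Euler's problem of the $36$ officers \cite{rather}, by a different method. Our asymptotic result relies on a theorem of M\"uyesser and Pokrovskiy \cite{mp}.

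\paragraph*{Notation}
We write $e(x)=e^{2\pi i x}$ and $\Z_L=\Z/L\Z$. The Fourier transform of $f:\Z_L\to\mathbb C$ is
\[
\hat f(\xi)=\sum_{t\in\Z_L}f(t)\,e(-t\xi/L).
\]
We identify $\Z_{35}$ with $\Z_5\times\Z_7$ by the Chinese remainder theorem. For $X\subseteq\Z_n$, $\sum X$ is the sum of the elements of $X$ in $\Z_n$.

\section{Problem Formulation}
The periodic cross-correlation of $s,s':\Z_L\to\mathbb C$ is
\[
C_{s,s'}(\tau)=\sum_{t\in\Z_L}\overline{s(t)}\,s'(t+\tau).
\]
The sequence $s$ is \emph{unimodular} if $|s(t)|=1$ for all $t$, and \emph{perfect} if $C_{s,s}(\tau)=0$ for all $\tau\ne0$. A unimodular $s$ is perfect if and only if $|\hat s(\xi)|=\sqrt L$ for all $\xi$. As is customary, we then also call $s$ \emph{bent}.

For bent $s,s'$, Parseval's identity gives $\sum_\tau|C_{s,s'}(\tau)|^2=L^2$. Hence $\max_\tau|C_{s,s'}(\tau)|\ge\sqrt L$, with equality exactly when $|C_{s,s'}|$ is constant.

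\begin{definition}
Two unimodular perfect sequences $s,s'$ of period $L$ form an \emph{optimal pair} if $|C_{s,s'}(\tau)|=\sqrt L$ for all $\tau$. Three bent functions $f_1,f_2,f_3$ on $\Z_L$ form a \emph{bent triple} if $f_1f_2=f_3$ pointwise.
\end{definition}

The following standard observation turns the condition on cross-correlations into a pointwise one.

\begin{lemma}\label{le:triple}
Let $(f_1,f_2,f_3)$ be a bent triple on $\Z_L$. Then
\begin{equation}
s_j(t)=\frac1{\sqrt L}\sum_{\xi\in\Z_L}f_j(\xi)\,e(t\xi/L),\qquad j=1,3,
\label{eq:pair}
\end{equation}
form an optimal pair. Moreover, $\Z_{Lk}$ carries a bent triple for every odd $k$ coprime to $L$.
\end{lemma}
\begin{IEEEproof}
We have $|s_j(t)|=|\hat f_j(-t)|/\sqrt L=1$ and
\[
C_{s_j,s_l}(\tau)=\sum_{\xi\in\Z_L}\overline{f_j(\xi)}\,f_l(\xi)\,e(\tau\xi/L).
\]
For $j=l$ this vanishes at all $\tau\neq0$. For $(j,l)=(1,3)$ it equals $\hat f_2(-\tau)$, which has magnitude $\sqrt L$.

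The functions $e(t^2/k)$, $e(t^2/k)$, $e(2t^2/k)$ form a bent triple on $\Z_k$. Their tensor products with $f_1,f_2,f_3$ form a bent triple on $\Z_L\times\Z_k\cong\Z_{Lk}$.
\end{IEEEproof}

\section{Main Results}
We first recall what is known for the classical perfect sequences of period $n^2$. These have the form
\begin{equation}
s(a+nh)=\theta_a\,e\big(h\,\pi(a)/n\big),\qquad 0\le a,h<n,
\label{eq:frank}
\end{equation}
where $|\theta_a|=1$ and $\pi$ is a permutation of $\Z_n$.

\begin{theorem}[\cite{song}; see {\cite[Prop.~2.5, Lemma~2.6]{wu}}]\label{th:known}
If $n$ is even, no two sequences of the form \eqref{eq:frank} form an optimal pair.
\end{theorem}

Such a pair would yield three permutations of $\Z_n$, one of them the sum of the other two. Adding up their values would give $n/2+n/2=n/2$ in $\Z_n$, which is false.

The conclusion changes once the form \eqref{eq:frank} is dropped.

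\begin{theorem}\label{th:explicit}
Let $n$ be an odd multiple of $280$, and let $k\ge1$ be coprime to $n$. Then there is an optimal pair of period $n^2k$.
\end{theorem}

In particular, $A(78400\,k)\ge2$ whenever $\gcd(k,70)=1$, so the even periods that admit an optimal pair have positive lower density. The proof is explicit. If we give up explicitness, we can cover every large multiple of $140$.

\begin{theorem}\label{th:large}
There is an $n_0$ such that, for every multiple $n\ge n_0$ of $140$ and every $k\ge1$ coprime to $n$, there is an optimal pair of period $n^2k$.
\end{theorem}

The normalized cyclic shifts of a unimodular perfect sequence form an orthonormal basis that is unbiased to the standard and Fourier bases. The two bases obtained from an optimal pair are also unbiased to each other \cite[proof of Thm.~3.1]{wu}. This gives the following.

\begin{corollary}
In each dimension covered by Theorem~\ref{th:explicit} or~\ref{th:large}, there are four mutually unbiased bases consisting of the standard basis, the Fourier basis, and the columns of two circulant matrices.
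\end{corollary}

The circulant construction of Combescure \cite{combescure} gives three such bases in even dimension.

We comment on the scope of these results. The bent triples that we construct take values in roots of unity. The sequences \eqref{eq:pair} are unimodular, as the definition of $A(L)$ requires, but some of their entries are not roots of unity. We do not settle whether an optimal pair of even period exists over an alphabet of roots of unity. We also do not determine all even $L$ with $A(L)\ge2$, or whether $A(L)\ge3$ can hold for even $L$.

\section{From Partitions to Bent Triples\label{sec:reduction}}
Throughout this section, $n$ is a multiple of $140$, $L=n^2$, and $d=n/35$. We call the residue classes modulo $n$ in $\Z_L$ \emph{rows} when they refer to time and \emph{columns} when they refer to frequency. The Zak transform
\[
Z_f(a,\xi)=\sum_{h=0}^{n-1}f(a+nh)\,e(-h\xi/n)
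\]
describes $f$ by an $n\times n$ array with these rows and columns.

We will build each $f_j$ as a sum of pieces whose supports partition the rows and whose spectra partition the columns. The sequences \eqref{eq:frank} use only pieces that occupy a single cell of the array. We add pieces that occupy $4\times4$ cells.

\subsection{Two kinds of pieces}
Let $D=\{0,1,2,4\}\subset\Z_7$. A \emph{block} is a four-element subset of $\Z_5\times\Z_7$ of one of the forms
\[
(\Z_5\setminus\{x\})\times\{y\},\quad \{x\}\times(D+y),\quad \{x\}\times(-D+y).
\]
Define $\beta:\Z_4\to\{\pm1\}$ by $\beta=(1,1,1,-1)$. We have $|\hat\beta|=2$ everywhere and, crucially, $\beta^2=1$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{le:flat}
For every block $B$ there is a function $u_B$ on $\Z_{35}$ that takes sixth roots of unity as values on $B$, vanishes off $B$, and satisfies $|\hat u_B|=2$ everywhere.
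\end{lemma}

Let $c$ be an integer. A \emph{row piece with label $c$} is a function that equals $\theta\,e(ct/L)$ on one row, for a constant $|\theta|=1$, and vanishes elsewhere.

Given a block $B$ and an integer $w$, the \emph{block piece with label $c$} vanishes off $w+d\Z_L$ and is given there by
\begin{equation}
g(t)=u_B(s)\,\beta(s)\,e(ct/L),\qquad t=w+ds,\ s\in\Z_{35n}.
\label{eq:block}
\end{equation}
Here $s$ is reduced modulo $35$ in $u_B$ and modulo $4$ in $\beta$. This function is unimodular on the four rows $t\equiv w+dp \pmod n$, $p\in B$, and zero elsewhere.

\begin{lemma}\label{le:pieces}
Let $g$ be a piece with label $c$.
\begin{enumerate}
\item If $g$ is a row piece, then $|\hat g(\xi)|=n$ for $\xi\equiv c\pmod n$, and $\hat g(\xi)=0$ otherwise.
\item If $g$ is a block piece, then $|\hat g(\xi)|=n$ for $\xi\equiv c\pmod{n/4}$, and $\hat g(\xi)=0$ otherwise.
\end{enumerate}
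\end{lemma}

Since $\beta^2=1$, the product or quotient of two block pieces with the same $w$ is a row piece on each row that they share. We can therefore let two of the three functions $f_1,f_2,f_3$ be block pieces on a row while the third is a row piece. This requires a system of blocks that covers each point twice or not at all.

\subsection{A system of thirteen blocks}
Table~\ref{tab:blocks} lists $13$ blocks, each with a \emph{class} $j(B)\in\{1,2,3\}$. The labels in its last column will be used in Sections~\ref{sec:explicit} and~\ref{sec:large}. The seven horizontal blocks use the sets $D$, $D$, $D+1$, $D+2$, $D+4$, $-D$, $-D$, in this order.

\begin{table}[t]
\caption{The thirteen blocks in $\Z_5\times\Z_7$}
\label{tab:blocks}
\centering
\begin{tabular}{ccc}
block $B$ & class $j(B)$ & label $c_B$\\ \hline
$\{0,1,2,4\}\times\{1\}$ & 1 & 0\\
$\{0,1,2,3\}\times\{2\}$ & 1 & 15\\
$\{0,1,2,3\}\times\{3\}$ & 1 & 11\\
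$\{0,1,3,4\}\times\{4\}$ & 1 & 22\\
$\{0,1,2,4\}\times\{5\}$ & 1 & 4\\
$\{0,1,3,4\}\times\{6\}$ & 1 & 33\\ \hline
$\{0\}\times\{0,1,2,4\}$ & 2 & 3\\
$\{1\}\times\{0,1,2,4\}$ & 2 & 1\\
$\{2\}\times\{1,2,3,5\}$ & 2 & 2\\
$\{3\}\times\{2,3,4,6\}$ & 2 & 0\\
$\{4\}\times\{1,4,5,6\}$ & 2 & 4\\ \hline
$\{0\}\times\{0,3,5,6\}$ & 3 & 10\\
$\{1\}\times\{0,3,5,6\}$ & 3 & 9
\end{tabular}
\end{table}

The union $P$ of the blocks has $26$ points. By inspection,
\begin{quote}
\emph{each point of $P$ lies in exactly two blocks, and these have different classes.}
\end{quote}
The class $j(p)$ of a point $p\in P$ is defined as the remaining one of the three classes.

A \emph{labeling} assigns an integer $c_B$ to each of the $13$ blocks. Put $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(1,1,-1)$. For the point $p$ in the blocks $B,B'$, the labeling determines an integer $c_p$ through
\begin{equation}
\varepsilon_{j(B)}c_B+\varepsilon_{j(B')}c_{B'}+\varepsilon_{j(p)}c_p=0.
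\label{eq:point}
\end{equation}
Thus, at every point, the labels of classes $1$ and $2$ add up to the label of class $3$. Table~\ref{tab:points} shows the point labels determined by Table~\ref{tab:blocks}.

\begin{table}[t]
\caption{The label $c_p$ of $p=(x,y)$, with the class $j(p)$ as subscript}
\label{tab:points}
\centering
\begin{tabular}{c|ccccccc}
$x\backslash y$ & 0 & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
0 & $7_1$ & $3_3$ & $18_3$ & $-1_2$ & $25_3$ & $6_2$ & $-23_2$\\
1 & $8_1$ & $1_3$ & $16_3$ & $-2_2$ & $23_3$ & $5_2$ & $-24_2$\\
2 & & $2_3$ & $17_3$ & $13_3$ & & $6_3$ & \\
3 & & & $15_3$ & $11_3$ & $22_3$ & & $33_3$\\
4 & & $4_3$ & & & $26_3$ & $8_3$ & $37_3$
\end{tabular}
\end{table}

We can now reduce the construction of a bent triple to a problem about residue classes.

\begin{lemma}\label{le:reduction}
Let $1\le m\le d$. Suppose we are given $m$ labelings and $n-26m$ integer triples $(\gamma_1,\gamma_2,\gamma_3)$ with $\gamma_1+\gamma_2=\gamma_3$. Suppose that, for each $j\in\{1,2,3\}$, the following sets together partition $\Z$:
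\begin{enumerate}
\item $c_B+(n/4)\Z$, for each labeling and each block $B$ of class $j$;
\item $c_p+n\Z$, for each labeling and each point $p$ of class $j$;
\item $\gamma_j+n\Z$, for each triple.
\end{enumerate}
Then $\Z_{n^2}$ carries a bent triple with values in roots of unity.
\end{lemma}
\begin{IEEEproof}
Number the labelings by $w=0,\dots,m-1$. Associate with $w$ and $p\in P$ the row $t\equiv w+dp\pmod n$. These $26m$ rows are distinct, because $0\le w<d$. Assign the $n-26m$ triples bijectively to the remaining rows.

On the row of a triple, set $f_j(t)=e(\gamma_jt/L)$ for $j=1,2,3$. Then $f_1f_2=f_3$ on this row.

On the row of $(w,p)$, let $B,B'$ be the two blocks that contain $p$. Define $f_{j(B)}$ and $f_{j(B')}$ there by \eqref{eq:block}, with the labels $c_B$ and $c_{B'}$ of labeling $w$. Define $f_{j(p)}$ by the requirement $f_1f_2=f_3$. The factors $u_B$ and $u_{B'}$ are constant on this row, and the two factors $\beta(s)$ cancel. By \eqref{eq:point}, $f_{j(p)}$ therefore equals $\theta\,e(c_pt/L)$ on this row, with $\theta$ a sixth root of unity.

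Each $f_j$ is now defined everywhere and takes roots of unity as values. It is the sum of a block piece for every set of type 1) and a row piece for every set of type 2) or 3). By Lemma~\ref{le:pieces} and the partition hypothesis, at each frequency $\xi$ exactly one of these pieces has a nonzero Fourier transform, and its magnitude is $n$. Hence $|\hat f_j(\xi)|=n=\sqrt L$.
\end{IEEEproof}

By Lemma~\ref{le:triple}, it remains to verify the hypothesis of Lemma~\ref{le:reduction} for the values of $n$ in Theorems~\ref{th:explicit} and~\ref{th:large}. In both theorems $k$ is odd, since it is coprime to $n$.

\section{Proof of Theorem~\ref{th:explicit}\label{sec:explicit}}
We first solve the partition problem modulo $40$ and then lift the solution. Take the labeling of Tables~\ref{tab:blocks} and~\ref{tab:points}, together with the $14$ triples of Table~\ref{tab:triples}.

\begin{table}[t]
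\caption{Fourteen triples; $\gamma_3=\gamma_1+\gamma_2$ is shown modulo $40$}
\label{tab:triples}
\centering
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|cccccccccccccc}
$\gamma_1$ & 6 & 9 & 16 & 17 & 18 & 19 & 26 & 27 & 28 & 29 & 36 & 37 & 38 & 39\\
$\gamma_2$ & 25 & 29 & 18 & 37 & 27 & 9 & 35 & 8 & 19 & 7 & 36 & 15 & 26 & 28\\
$\gamma_3$ & 31 & 38 & 34 & 14 & 5 & 28 & 21 & 35 & 7 & 36 & 32 & 12 & 24 & 27
\end{tabular}
\end{table}

\begin{lemma}\label{le:forty}
For each class $j$, the sets $c_B+10\Z$ with $j(B)=j$, the sets $c_p+40\Z$ with $j(p)=j$, and the $14$ sets $\gamma_j+40\Z$ partition $\Z$.
\end{lemma}
\begin{IEEEproof}
We list residues modulo $40$ by their representatives in $\{0,\dots,39\}$.

In class $1$, the blocks cover the residues with last digit $0,\dots,5$. The points cover $7$ and $8$. The first row of Table~\ref{tab:triples} lists the other $14$ residues with last digit $6,\dots,9$.

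In class $2$, the blocks cover the last digits $0,\dots,4$. The points cover $5,6,16,17,38,39$. The second row lists the other $14$ residues with last digit $5,\dots,9$.

In class $3$, the blocks cover the last digits $0$ and $9$. The points cover
\begin{gather*}
1,2,3,4,6,8,\quad 11,13,15,16,17,18,\\
22,23,25,26,\quad 33,37.
\end{gather*}
The third row lists the other $14$ residues with last digit $1,\dots,8$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:explicit}]
Write $n=40m$, where $m$ is an odd multiple of $7$. Then $140$ divides $n$, and $m\le 8m/7=d$. Put $(\kappa_1,\kappa_2,\kappa_3)=(1,1,2)$. For $w=0,\dots,m-1$, take the labeling
\[
c_B+40\,\kappa_{j(B)}\,w
\]
and the $14$ triples $(\gamma_j+40\kappa_jw)_{j=1,2,3}$. Since $\kappa_1+\kappa_2=\kappa_3$, these triples satisfy the required sum relation. For the same reason, \eqref{eq:point} shows that the point labels of labeling $w$ are $c_p+40\kappa_{j(p)}w$. In total there are $14m=n-26m$ triples.

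Because $m$ is odd, both $\kappa_j$ and $4\kappa_j$ are invertible modulo $m$. Hence, for any integer $c$, as $w$ runs through $0,\dots,m-1$,
\begin{itemize}
\item the sets $c+40\kappa_jw+40m\Z$ partition $c+40\Z$;
\item the sets $c+40\kappa_jw+10m\Z$ partition $c+10\Z$.
\end{itemize}
As $40m=n$ and $10m=n/4$, Lemma~\ref{le:forty} gives the hypothesis of Lemma~\ref{le:reduction}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:large}\label{sec:large}}
Here we use a single labeling and obtain the triples from the following result. It is the case $p=1$, $G=\Z_n$ of \cite[Thm.~1.1]{mp}.

\begin{theorem}[\cite{mp}]\label{th:mp}
For every $C$ there is an $n_0$ with the following property. Let $n\ge n_0$, and let $X_1,X_2,X_3\subseteq\Z_n$ have the same size, at least $n-C$. If $\sum X_1+\sum X_2=\sum X_3$, then there is a bijection $\phi:X_1\to X_2$ such that $x\mapsto x+\phi(x)$ is a bijection from $X_1$ to $X_3$.
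\end{theorem}

For $X_1=X_2=X_3=\Z_n$ with $n$ even, the sum condition fails, which is the obstruction behind Theorem~\ref{th:known}. The proof below shows that removing the columns used by our block system restores the condition, because the number of blocks is odd.

\begin{IEEEproof}[Proof of Theorem~\ref{th:large}]
Take the labeling of Tables~\ref{tab:blocks} and~\ref{tab:points}. Within each class, the block and point labels are distinct integers in $[-24,37]$. For $n>244$ they are therefore distinct modulo $n/4$.

Let $U_j\subset\Z_n$ consist of the residues
\[
c_B,\quad c_B+n/4,\quad c_B+n/2,\quad c_B+3n/4
\]
for the blocks of class $j$, together with the residues $c_p$ for the points of class $j$. These residues are distinct, and
\[
|U_1|=24+2,\qquad |U_2|=20+6,\qquad |U_3|=8+18.
\]
The four residues of a block add up to $4c_B+n/2$ in $\Z_n$. Each block has four points, so summing \eqref{eq:point} over $p\in P$ gives
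\[
4\sum_B\varepsilon_{j(B)}c_B+\sum_{p\in P}\varepsilon_{j(p)}c_p=0.
\]
Since $n/2=-n/2$ in $\Z_n$, it follows that
\[
\sum U_1+\sum U_2-\sum U_3=13\cdot\frac n2=\frac n2.
\]
The sets $X_j=\Z_n\setminus U_j$ each have $n-26$ elements. As $\sum\Z_n=n/2$, they satisfy
\[
\sum X_1+\sum X_2-\sum X_3=\frac n2-\frac n2=0.
\]
For large $n$, Theorem~\ref{th:mp} with $C=26$ provides a bijection $\phi$. For each $x\in X_1$, choose integers $\gamma_1,\gamma_2$ representing $x$ and $\phi(x)$, and put $\gamma_3=\gamma_1+\gamma_2$. These $n-26$ triples and the labeling satisfy the hypothesis of Lemma~\ref{le:reduction} with $m=1$.
\end{IEEEproof}

\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{le:flat}]
Let $\omega=e(1/3)$, and let $v=(0,\omega,\omega^2,\omega^2,\omega)$ on $\Z_5$. Then $\hat v(\xi)=\omega a+\omega^2b$, where $a=2\cos(2\pi\xi/5)$ and $b=2\cos(4\pi\xi/5)$. Therefore
\[
|\hat v(\xi)|^2=(a+b)^2-3ab.
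\]
For $\xi=0$ we have $a=b=2$, and otherwise $a+b=ab=-1$. In both cases $|\hat v(\xi)|^2=4$.

Next let $v'=(-1,1,1,0,1,0,0)$ on $\Z_7$, which has support $D$. Then $\hat v'(0)=2$. For $\xi\ne0$, the quadratic Gauss sum gives
\[
\hat v'(\xi)=-1+\frac{-1\pm i\sqrt7}{2}=\frac{-3\pm i\sqrt7}{2},
\]
which also has magnitude $2$.

Translating or reflecting a function preserves a constant spectral magnitude. So does taking its tensor product with a unit point mass. Every block is the support of a function obtained from $v$ or $v'$ by these operations.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{le:pieces}]
For a row piece on the row $a+n\Z_L$,
\[
\hat g(\xi)=\theta\,e\Big(\frac{a(c-\xi)}L\Big)\sum_{h=0}^{n-1}e\Big(\frac{h(c-\xi)}n\Big),
\]
which proves the first claim.

For a block piece, put $b(s)=u_B(s)\beta(s)$. This is a function on $\Z_{140}\cong\Z_{35}\times\Z_4$, and $|\hat b|=2\cdot2=4$ everywhere. Since $d/L=1/(35n)$,
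\[
\hat g(\xi)=e\Big(\frac{w(c-\xi)}L\Big)\sum_{s=0}^{35n-1}b(s)\,e\Big(\frac{s(c-\xi)}{35n}\Big).
\]
Write $s=s_0+140s_1$ with $0\le s_0<140$ and $0\le s_1<n/4$. The sum over $s_1$ vanishes unless $\xi-c=ln/4$ for an integer $l$. In that case the sum over $s$ equals $(n/4)\,\hat b(l)$, which has magnitude $n$.
\end{IEEEproof}

\end{document}
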